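\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Mix}{\mathcal M}
\newcommand{\Bas}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large\bf The Kirkwood--Dirac positive states\\[2mm] of an abelian group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
The Kirkwood--Dirac distribution represents a quantum state on a locally compact abelian group by a function of position and momentum. We determine all groups on which the states with a non-negative distribution are mixtures of pure states with this property. For the discrete Fourier transform this happens exactly in prime power dimension. As an application we show that the distance from the mixtures can be exponentially close to $1$ in the number of cyclic factors of the group.

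\vspace*{1cm}
\begin{tabular}{rl}
1 & Introduction \\
2 & The Kirkwood--Dirac distribution \\
3 & Lift and descent \\
4 & Finite groups \\
5 & The main theorem \\
6 & Applications
\end{tabular}
\vspace*{8mm}

\section{Introduction}

Kirkwood \cite{K} and Dirac \cite{Di} attached to a quantum state a complex-valued function on phase space whose marginals are the distributions of position and momentum. The states for which this function is a probability density form the classical part of the theory, and a state has to lie outside this part to give an advantage in several tasks of quantum information (cf.\ \cite{A}). The pure classical states are known. They are the translates and modulations of characteristic functions of subgroups. A basic problem is to decide whether mixing them produces all classical states. For the discrete Fourier transform this was conjectured in every dimension, but De Bi\`evre, Langrenez and Radchenko \cite{DLR} found that the answer depends on the dimension. Here we solve the problem for all finite abelian groups, and more generally for all second countable locally compact abelian groups.

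Let $G$ be such a group and $\widehat G$ its dual. A state is a positive operator of trace $1$ on $L^2(G)$. The Kirkwood--Dirac distribution of the pure state defined by a unit vector $\psi$ is
\[ Q(x,\eta) = \overline{\eta(x)} \, \psi(x) \, \overline{\widehat\psi(\eta)} \, , \qquad (x,\eta) \in G \times \widehat G \, , \]
and $Q_\rho$ is defined for an arbitrary state $\rho$ by linearity. We write $\Pos(G)$ for the set of states with $Q_\rho \geq 0$, and $\Mix(G)$ for the closed convex hull, in the trace norm, of the pure states in $\Pos(G)$. The question is when the inclusion $\Mix(G) \subset \Pos(G)$ is an equality.

For $G = \Z/d\Z$ equality was proved by Langrenez, Arvidsson-Shukur and De Bi\`evre if $d$ is a prime \cite{LAD}, by Yang et al.\ if $d$ is the square of a prime \cite{Y}, and in \cite{DLR} if $d$ is any prime power. The last paper also shows that equality fails for the two groups $\Z/6\Z$ and $(\Z/2\Z)^2$. Cai, Yang and Zheng \cite{CYZ} gave a second proof for prime powers. For general $d$ they described the classical states in certain subspaces spanned by pure states. Spriet \cite{S} extended the theory to locally compact groups. He showed that $\Pos(G)$ is non-empty exactly if the identity component of $G$ is compact, and he described $\Pos(G)$ for compact connected groups. To our knowledge the problem has remained open beyond these cases, for example for $d=15$.

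For finite groups we prove (see Theorem \ref{finite}):

{\em Let $G$ be a finite abelian group. Then $\Pos(G) = \Mix(G)$ if and only if $G$ is cyclic of prime power order. For every other group $\Pos(G)$ has infinitely many extreme points.}

Now let $G$ be arbitrary. We can assume that $G$ has a compact open subgroup, since otherwise $\Pos(G)$ is empty. Let $G^0$ be the identity component of $G$ and $G^c$ the union of the compact subgroups. The general answer is (see Theorem \ref{main}):

{\em We have $\Pos(G) = \Mix(G)$ if and only if $G^c/G^0$ is isomorphic to one of the groups
\[ \Z/p^k\Z \, , \quad \Z_p \, , \quad \Q_p/\Z_p \, , \quad \Q_p \]
where $p$ is a prime and $k \geq 0$.}

The proof compares $G$ with its finite subquotients by means of a lift and a descent along isotropic subgroups of the phase space. The positive cases are reduced in this way to the theorem on prime powers in \cite{DLR}. All negative cases come from the fundamental subquotients $\Z/p\Z \times \Z/q\Z$, where $p$ and $q$ are primes. On these groups the violation of a Bell inequality gives a self-adjoint operator which has a non-negative distribution but is not positive. This forces a part of the boundary of $\Pos(G)$ to be curved, whereas $\Mix(G)$ is a polytope.

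The size of the difference is measured by
\[ \delta(G) = \sup_{\rho \in \Pos(G)} \, \inf_{\sigma \in \Mix(G)} \, \tfrac{1}{2} \| \rho - \sigma \|_1 \, . \]
This number lies between $0$ and $1$. We obtain the following estimate (see Theorem \ref{distance}):

{\em There is an absolute constant $c>0$ such that
\[ \delta(G) \geq 1 - e^{-c(n-1)} \]
for every product $G$ of $n \geq 1$ non-trivial cyclic groups of prime power order. If $|G|$ is squarefree, then $\delta(G) \leq 1 - 3^{-n}$.}

The table lists some examples.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
 G & \delta(G) \\ \hline
 \Z/p^k\Z, \; \Z_p, \; \Q_p, \; \Z^m, \; (\R/\Z)^m & 0 \\
 \Z/15\Z, \; (\Z/p\Z)^2, \; \Q_p^2 & \geq 1 - e^{-c} \\
 \F_p((t)), \; \prod_p \Z_p, \; \Q/\Z & 1
\end{array}
\]

\medskip

Section 2 collects the properties of the Kirkwood--Dirac distribution that we need. The lift and the descent are introduced in Section 3. We treat finite groups in Section 4 and deduce the general classification in Section 5. The last section contains the estimates for $\delta(G)$.

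\section{The Kirkwood--Dirac distribution}

This section fixes the notation. Its results are due to \cite{DLR} for finite groups and to \cite{S} in general. We include the short proofs.

\medskip

Let $G$ be a second countable locally compact abelian group. We choose a Haar measure on $G$ and the dual measure on $\widehat G$, and put $\widehat\psi(\eta) = \int \psi(x) \overline{\eta(x)} \, dx$. On a finite group $G$ we use the counting measure. The phase space $D = G \times \widehat G$ is written additively. An element $(g,\xi) \in D$ is called isotropic if $\xi(g)=1$. For $u = (x,\eta)$ and $v = (g,\xi)$ we set
\[ [u,v] = \xi(x) \, \overline{\eta(g)} \, . \]
This pairing identifies $D$ with its dual. The unitary operators
\[ (W_v \psi)(y) = \xi(y-g) \, \psi(y-g) \]
depend strongly continuously on $v$ and satisfy
\begin{equation} \label{weyl}
 W_v^* = \xi(g) \, W_{-v} \, , \qquad W_u^* W_v W_u = [u,v] \, W_v \, .
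\end{equation}

The Kirkwood--Dirac distribution of the operator $A = |\psi\rangle\langle\varphi|$ is
\[ Q_A(x,\eta) = \overline{\eta(x)} \, \psi(x) \, \overline{\widehat\varphi(\eta)} \, . \]
By Plancherel's theorem $A \mapsto Q_A$ extends to a unitary map from the Hilbert--Schmidt operators onto $L^2(D)$. It is multiplicative on tensor products, and replacing $A$ by $W_u A W_u^*$ translates $Q_A$ by $u$. If $A$ is of trace class, the Fourier transform of $Q_A$ is the bounded continuous function
\begin{equation} \label{char}
 c_A(v) = \tr(W_v A) = \int_D Q_A(u) \, [u,v] \, du \, .
\end{equation}
The integral is meant in the $L^2$-sense. For operators of rank $1$ this is Fourier inversion, and the general case follows by continuity. In particular $c_A$ determines $A$.

The set $\Pos(G)$ is convex and closed in the trace norm, so that it contains $\Mix(G)$. Both sets are stable under conjugation by the operators $W_u$.

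\begin{prp} \label{real}
Let $A$ be self-adjoint and of trace class. Then $Q_A$ is real if and only if $c_A$ vanishes on all non-isotropic elements.
\end{prp}
{\em Proof:} By (\ref{char}) the function $Q_A$ is real if and only if $\overline{c_A(v)} = c_A(-v)$ for all $v = (g,\xi)$. By (\ref{weyl}) we have $\overline{c_A(v)} = \xi(g) c_A(-v)$. \eop

\begin{prp} \label{pure}
A unit vector $\psi$ defines a state in $\Pos(G)$ if and only if it is a multiple of $W_u 1_H$ for some $u \in D$ and some compact open subgroup $H$ of $G$.
\end{prp}
{\em Proof:} The distribution of the state defined by $1_H$ is the characteristic function of $H \times H^\perp$. Conversely, suppose that the distribution $Q$ of $\psi$ is non-negative. Its Fourier transform is bounded and continuous and takes the value $1$ at $0$. Hence $Q$ is integrable with integral $1$, i.e.\ $\|\psi\|_1 \|\widehat\psi\|_1 = 1$. Thus $\psi$ is continuous and
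\[ 1 = \|\psi\|_2^2 \leq \|\psi\|_\infty \|\psi\|_1 \leq \|\widehat\psi\|_1 \|\psi\|_1 = 1 \, . \]
It follows that $|\psi|$ takes only the values $0$ and $\|\widehat\psi\|_1$. After a translation and a change of phase we have $\psi(0) = \|\widehat\psi\|_1$. Then $\widehat\psi \geq 0$, so that $\psi$ is positive-definite. Therefore $H = \{ x \, | \, |\psi(x)| = \psi(0) \}$ is a subgroup on which $\psi/\psi(0)$ is a character. This subgroup is open and of finite measure, hence compact, and the character extends to $G$. \eop

\begin{prp} \label{connected}
Let $\rho \in \Pos(G)$. Then $G$ has a compact open subgroup, and $\rho$ commutes with $W_u$ for all $u$ in the identity component $D^0$ of $D$.
\end{prp}
{\em Proof:} The set $U = \{ v \, | \, c_\rho(v) \neq 0 \}$ is open and contains $0$. Its elements are isotropic by Proposition \ref{real}. Let $v = (g,\xi) \in U$ and choose neighbourhoods $X \subset G$ and $Y \subset \widehat G$ of the identity with $v + (X \times Y) \subset U$. For $x \in X$ and $\eta \in Y$ the isotropy of $v$, $v + (x,0)$, $v + (0,\eta)$ and $v + (x,\eta)$ gives
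\[ \xi(x) = \eta(g) = \eta(x) = 1 \, . \]
The last equation shows that the annihilator of the open subgroup generated by $Y$, which is compact, contains $X$. So it is also open. The first two equations show that $[u,v] = 1$ for all $u$ in an open subgroup of $D$, and hence for all $u \in D^0$. By (\ref{weyl}) conjugating $\rho$ by such a $W_u$ does not change $c_\rho$. \eop

\medskip

For the rest of this section let $G$ be finite. Proposition \ref{pure} shows that $\Mix(G)$ is a polytope. For each subgroup $H$ the normalised vectors $W_u 1_H$, with $u$ ranging over representatives of $D/(H \times H^\perp)$, form an orthonormal basis $\Bas_H$. It diagonalises the operators $W_v$, $v \in H \times H^\perp$.

Let $A$ be the multiplication by a function $a$ on $G$ and $B$ the Fourier multiplier defined by a function $b$ on $\widehat G$. Then
\begin{equation} \label{symbols}
 Q_A(x,\eta) = a(x) \, , \qquad Q_B(x,\eta) = b(\eta) \, .
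\end{equation}
In particular the identity has the constant distribution $1$. We denote by $V$ the real vector space of self-adjoint operators with real distribution.

\begin{prp} \label{span}
The space $V$ is spanned by the pure states in $\Pos(G)$.
\end{prp}
{\em Proof:} An operator $A \in V$ can be written as $A = |G|^{-1} \sum c_A(v) W_v^*$, where the sum extends over the isotropic elements $v = (g,\xi)$. Such a $v$ lies in $H \times H^\perp$ for $H = \langle g \rangle$. Hence $W_v^*$ is a complex linear combination of the projections onto the vectors of $\Bas_H$. Now take self-adjoint parts. \eop

\section{Lift and descent}

Here we relate the states on $G$ to the states on its finite subquotients. The maps are operator versions of the isotropic lift and descent for the Weil representation (cf.\ \cite{MS}, Section 6).

\medskip

Let $H \subset K$ be compact open subgroups of $G$. We call the finite group $S = K/H$ a section of $G$. The compact open subgroup $I = H \times K^\perp$ of $D$ consists of isotropic elements. Its annihilator with respect to $[\,\cdot\,,\cdot\,]$ is $I^\perp = K \times H^\perp$, and $I^\perp/I$ is the phase space of $S$. Let $J : L^2(S) \to L^2(G)$ be the isometry which pulls a function back to $K$, extends it by $0$ and multiplies it by a positive constant. We define the lift of an operator $A$ on $L^2(S)$ and the descent of an operator $B$ on $L^2(G)$ by
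\[ \up A = J A J^* \, , \qquad \down B = J^* B J \, . \]

\begin{prp} \label{updown}
The lift and the descent map positive trace class operators with non-negative distribution to operators of the same kind. They do not increase the rank.
\end{prp}
{\em Proof:} Only the statement about the distributions requires an argument. The Fourier transform of $J\varphi$ vanishes outside $H^\perp$, and on $H^\perp$ it is a fixed positive multiple of $\eta \mapsto \widehat\varphi(\eta|_K)$. Hence, up to a positive constant, $Q_{\up A}$ is obtained by pulling $Q_A$ back to $I^\perp$ and extending it by $0$. The descent is the adjoint of the lift for the Hilbert--Schmidt product, and $A \mapsto Q_A$ is unitary. Hence, up to a positive constant, $Q_{\down B}$ is obtained by restricting $Q_B$ to $I^\perp$ and integrating over the cosets of $I$. Both operations preserve non-negativity. \eop

\medskip

The operators $W_v$, $v \in I$, form a unitary representation of the compact abelian group $I$, and the image of $J$ is its space of invariants. Let $\mathcal R$ be a set of representatives of $D/I^\perp$ containing $0$. By (\ref{weyl}) the images of the operators $W_u J$, $u \in \mathcal R$, are the eigenspaces for the different characters of $I$. Thus $L^2(G)$ is their orthogonal sum, and for every state $\rho$ we have
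\begin{equation} \label{pinch}
 \int_I W_v \rho W_v^* \, dv = \sum_{u \in \mathcal R} W_u \, \up\down (W_u^* \rho W_u) \, W_u^*
\end{equation}
where the measure on $I$ has total mass $1$. We define
\[ \Phi(B) = \sum_{u \in \mathcal R} \down (W_u^* B W_u) \, . \]
This map is positive and preserves the trace. Hence it does not increase the trace norm of a self-adjoint operator. Moreover $\Phi(\up A) = A$.

\begin{prp} \label{section}
Let $S$ be a section of $G$. Then $\delta(G) \geq \delta(S)$.
\end{prp}
{\em Proof:} By Proposition \ref{updown} the map $\Phi$ sends a pure state in $\Pos(G)$ to a convex combination of pure states in $\Pos(S)$. Since $\Phi$ is continuous, it maps $\Mix(G)$ into $\Mix(S)$. For $\rho \in \Pos(S)$ we have $\up\rho \in \Pos(G)$ and
\[ \| \up\rho - \sigma \|_1 \geq \| \rho - \Phi(\sigma) \|_1 \]
for all $\sigma \in \Mix(G)$. \eop

\section{Finite groups}

We now settle the problem for finite groups.

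\medskip

We will use the following theorem of De Bi\`evre, Langrenez and Radchenko \cite{DLR}.

\begin{thm} \label{primepower}
If $G$ is cyclic of prime power order, then $\Pos(G) = \Mix(G)$.
\end{thm}

For the other groups we do not construct a state outside $\Mix(G)$ directly. Instead we show that $\Pos(G)$ has the wrong shape.

\begin{prp} \label{curved}
Let $G$ be a non-trivial finite abelian group. Suppose there is a self-adjoint operator $A$ with $Q_A \geq 0$ which is not positive. Then $\Pos(G)$ is not a polytope.
\end{prp}
{\em Proof:} The cone generated by $\Pos(G)$ is
\[ \mathcal C = \{ X \in V \, | \, X \geq 0, \, Q_X \geq 0 \} \, . \]
The identity is an interior point of $\mathcal C$ in $V$. Since $A$ has a negative eigenvalue, there is a $t$ with $0<t<1$ such that $X_0 = (1-t) 1 + tA$ is positive and singular. Then $X_0$ lies on the boundary of $\mathcal C$ and $Q_{X_0} \geq 1-t > 0$.

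Suppose that $\mathcal C$ is polyhedral. Choose a facet $\mathcal F$ containing $X_0$, and a point $X_1$ in the relative interior of $\mathcal F$ so close to $X_0$ that $Q_{X_1} > 0$. If $X_1$ were invertible, it would be an interior point of $\mathcal C$. Hence $X_1 \varphi = 0$ for some $\varphi \neq 0$. The linear form $X \mapsto \langle X\varphi, \varphi \rangle$ is non-negative on $\mathcal F$ and vanishes at the relative interior point $X_1$. So it vanishes on $\mathcal F$. The elements of $\mathcal F$ are positive operators, and therefore they all annihilate $\varphi$.

The facet $\mathcal F$ spans a hyperplane of $V$ which does not contain the identity. It follows that $\varphi$ is an eigenvector of every element of $V$. By (\ref{symbols}) the space $V$ contains all real multiplication operators and all real Fourier multipliers. Hence $\varphi$ is supported on one point and is a multiple of a character. This is impossible for $|G|>1$. \eop

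\medskip

Let $G = G_1 \times G_2$. For $i=1,2$ choose functions $a_i : G_i \to [-1,1]$ and $b_i : \widehat G_i \to [-1,1]$, and let $A_i$ and $B_i$ be the corresponding multiplication operator and Fourier multiplier. The Bell operator of Clauser, Horne, Shimony and Holt \cite{CHSH} is
\begin{equation} \label{bell}
 C = (A_1 + B_1) \otimes A_2 + (A_1 - B_1) \otimes B_2 \, .
\end{equation}
It is self-adjoint. By (\ref{symbols}) its distribution is $(a_1+b_1)a_2 + (a_1-b_1)b_2$, so that
\begin{equation} \label{classical}
 -2 \leq Q_C \leq 2 \, .
\end{equation}

\begin{prp} \label{violation}
Let $G = G_1 \times G_2$ with non-trivial finite groups $G_1$ and $G_2$. Then there is a self-adjoint operator $A$ with $Q_A \geq 0$ which is not positive.
\end{prp}
{\em Proof:} Let $a_i$ and $b_i$ be $1$ at the identity and $-1$ elsewhere. Then $(1+A_i)/2$ and $(1+B_i)/2$ are the projections onto the delta function at $0$ and onto the constants. These two lines are neither equal nor orthogonal. Hence $A_i$ and $B_i$ do not commute. From $A_i^2 = B_i^2 = 1$ we get Landau's identity \cite{L}
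\[ C^2 = 4 - (A_1B_1 - B_1A_1) \otimes (A_2B_2 - B_2A_2) \, . \]
The tensor product on the right is self-adjoint, non-zero and of trace $0$. So it has a negative eigenvalue, and $\|C\| > 2$. Thus one of the operators $2 \pm C$ is not positive. Both have a non-negative distribution by (\ref{classical}). \eop

\begin{thm} \label{finite}
For a non-trivial finite abelian group $G$ the following statements are equivalent:
\begin{itemize}
\item[i)] $G$ is cyclic of prime power order,
\item[ii)] $\Pos(G) = \Mix(G)$,
\item[iii)] $\Pos(G)$ has only finitely many extreme points,
\item[iv)] every self-adjoint operator with non-negative distribution is positive.
\end{itemize}
\end{thm}
{\em Proof:} Theorem \ref{primepower} shows that i) implies ii), and Proposition \ref{pure} that ii) implies iii). A compact convex set with finitely many extreme points is a polytope, so that iii) implies iv) by Proposition \ref{curved}. If i) fails, then $G$ is a product of two non-trivial groups, and iv) fails by Proposition \ref{violation}. \eop

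\begin{cor}
The Kirkwood--Dirac positive states of the discrete Fourier transform in dimension $d \geq 2$ are all mixtures of pure Kirkwood--Dirac positive states if and only if $d$ is a prime power.
\end{cor}

\section{The main theorem}

We pass from finite groups to locally compact groups by approximating a state on finite sections.

\medskip

By Proposition \ref{connected} we only have to consider groups $G$ with a compact open subgroup. For such a group $G^c$ is the union and $G^0$ the intersection of the compact open subgroups.

\begin{thm} \label{main}
Let $G$ be a second countable locally compact abelian group with a compact open subgroup. Then the following statements are equivalent:
\begin{itemize}
\item[i)] $\Pos(G) = \Mix(G)$,
\item[ii)] every non-trivial section of $G$ is cyclic of prime power order,
\item[iii)] $G^c/G^0$ is isomorphic to $\Z/p^k\Z$, $\Z_p$, $\Q_p/\Z_p$ or $\Q_p$ for some prime $p$ and $k \geq 0$.
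\end{itemize}
\end{thm}
{\em Proof:} Suppose i) holds. Then $\delta(S) = 0$ for every section $S$ by Proposition \ref{section}, and Theorem \ref{finite} gives ii).

Suppose ii) holds. Let $\rho \in \Pos(G)$ and $\varepsilon > 0$. The map $v \mapsto W_v \rho W_v^*$ is continuous in the trace norm. By Proposition \ref{connected} the open set
\[ U = \{ v \in D \, | \, \| W_v \rho W_v^* - \rho \|_1 < \varepsilon \} \]
contains $D^0$. The groups $I = H \times K^\perp$, where $H \subset K$ are compact open subgroups of $G$, form a downward directed family of compact sets with intersection $D^0$. Hence one of them is contained in $U$. For this $I$ the left-hand side of (\ref{pinch}) has distance at most $\varepsilon$ from $\rho$. On the right-hand side each operator $\down(W_u^* \rho W_u)$ is a non-negative multiple of a state in $\Pos(K/H)$ by Proposition \ref{updown}. By Theorem \ref{primepower} this state is a mixture of pure states in $\Pos(K/H)$. Lifting them and conjugating by $W_u$ gives pure states in $\Pos(G)$. Hence the state (\ref{pinch}) lies in $\Mix(G)$. Since $\Mix(G)$ is closed, we obtain $\rho \in \Mix(G)$. This proves i).

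It remains to compare ii) and iii). The groups $G$ and $G' = G^c/G^0$ have the same sections, and the groups listed in iii) clearly satisfy ii). Conversely assume ii). Any two sections are subquotients of a third one. Hence all of them are cyclic $p$-groups for one prime $p$, and the compact open subgroups of $G'$ form a chain. Since $G'$ is totally disconnected, each of these subgroups is a projective limit of cyclic $p$-groups. So either all of them are finite cyclic $p$-groups or all of them are isomorphic to $\Z_p$. Their union is $G'$. In the first case $G'$ is $\Z/p^k\Z$ or $\Q_p/\Z_p$. In the second case $G'$ is a torsion-free $\Z_p$-module of rank $1$ with an open submodule $\Z_p$, i.e.\ it is $\Z_p$ or $\Q_p$. \eop

\section{Applications}

We use the classification to estimate how far a state in $\Pos(G)$ can be from the mixtures. First we bound this distance from below, uniformly, for the smallest groups on which it is not $0$. Then we amplify the bound on products.

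\subsection*{A uniform gap}

We call the groups $\Z/p\Z \times \Z/q\Z$ with primes $p \leq q$ fundamental.

A test on a finite abelian group $G$ consists of choosing a subgroup $H$ according to a probability distribution $\pi$, measuring in the basis $\Bas_H$, and assigning to the outcome $\psi$ a score $f(H,\psi) \in [-1,1]$. The expected score in the state $\rho$ is $\tr(\rho R)$ with
\[ R = \sum_H \pi(H) \sum_{\psi \in \Bas_H} f(H,\psi) \, |\psi\rangle\langle\psi| \, . \]
Note that $\|R\| \leq 1$. We say that $G$ has gap $\varepsilon$ if there are a test and a state $\rho \in \Pos(G)$ such that
\[ \tr(\rho R) \geq \tr(\sigma R) + \varepsilon \]
for all $\sigma \in \Mix(G)$. Then $\delta(G) \geq \varepsilon/2$.

\begin{prp} \label{large}
A fundamental group $G = \Z/p\Z \times \Z/q\Z$ with $q > 1000$ has gap $1/100$.
\end{prp}
{\em Proof:} We identify each factor with its dual. Let $\ell$ be the Legendre symbol modulo $p$ if $p$ is odd, and $\ell(x) = (-1)^x$ if $p=2$. Let $s$ be the odd function on $\Z/q\Z$ which is $1$ on $1, \ldots, (q-1)/2$. Both functions have mean $0$. We form the operator (\ref{bell}) with $a_1 = b_1 = \ell$ and $a_2 = b_2 = s$. Each of its four terms $A_1 \otimes A_2$, $B_1 \otimes A_2$, $A_1 \otimes B_2$ and $-B_1 \otimes B_2$ is diagonal in one of the bases $\Bas_H$ and has norm $1$. Hence $R = C/4$ comes from a test.

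First we bound the norm of $C$. For a unit vector $\varphi$ the parallelogram law gives Tsirelson's inequality \cite{T}
\[ \| C\varphi \| \leq \| ((A_1+B_1) \otimes 1) \varphi \| + \| ((A_1-B_1) \otimes 1) \varphi \| \leq 2\sqrt{2} \, . \]
For $p=3$ we need a better bound. In this case $A_1$ and $B_1$ interchange the even and the odd functions. The odd functions are spanned by the unit vector $w = (0,1,-1)/\sqrt{2}$. Since $C$ is self-adjoint, its norm is equal to the norm of its restriction to $w \otimes L^2(\Z/q\Z)$. We find
\[ A_1 w = (0,1,1)/\sqrt{2} \, , \qquad B_1 w = -i \, (2,-1,-1)/\sqrt{6} \, . \]
So the two vectors $(A_1 \pm B_1)w$ have norm $\sqrt{2}$, and their scalar product has absolute value $2/\sqrt{3}$. This gives $\|C\|^2 \leq 4 + 4/\sqrt{3}$.

Put $\beta = (4 + 4/\sqrt{3})^{1/2}$ if $p=3$ and $\beta = 2\sqrt{2}$ otherwise. Since $\beta \geq \|C\|$, $\beta \geq 2$ and $\tr(C) = 0$, the operator
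\[ \rho = \frac{1}{pq} \Big( 1 + \frac{C}{\beta} \Big) \]
lies in $\Pos(G)$ by (\ref{classical}). We have $\tr(A_i B_i) = \tr(A_i)\tr(B_i)/|G_i| = 0$. Hence
\[ \tr(\rho C) = \frac{\tr(C^2)}{\beta pq} = \frac{4 m_p}{\beta} \Big( 1 - \frac{1}{q} \Big) \]
where $m_2 = 1$ and $m_p = 1 - 1/p$ for odd $p$. This number is greater than $1.41$ for $p=2$, greater than $1.06$ for $p=3$ and greater than $1.12$ for $p \geq 5$.

It therefore suffices to prove $\tr(\sigma C) \leq 1$ for the pure states $\sigma$ in the bases $\Bas_H$. Suppose first that $H$ is a product of subgroups of the two factors. Then $\sigma$ is a product state, and each of its factors is a delta function or a character. The expectation of $B_i$ vanishes in a delta function and that of $A_i$ in a character. Hence at most one of the four terms of $C$ contributes.

Otherwise $p=q$ and $H$ is a line different from the two axes. Then so is $H^\perp$, and $Q_\sigma$ is the characteristic function of a coset of $H \times H^\perp$. Since $A \mapsto Q_A$ is unitary, $\tr(\sigma C)$ is the mean of $Q_C$ over this coset. The terms $a_1 b_2$ and $b_1 a_2$ have mean $0$. The means of $a_1 a_2$ and $b_1 b_2$ are both of the form
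\[ \frac{1}{p} \sum_{y \bmod p} \ell(ky + l) \, s(y) \]
with $k \neq 0$. This sum is a difference of two character sums over intervals. Each of them has absolute value at most $\sqrt{p} \log p$ by the P\'olya--Vinogradov inequality (see \cite{Da}, Chapter 23). Hence $\tr(\sigma C) \leq 4 \log p / \sqrt{p} < 1$. \eop

\begin{prp} \label{uniform}
There is an $\varepsilon_0 > 0$ such that every fundamental group has gap $\varepsilon_0$.
\end{prp}
{\em Proof:} By the previous proposition it is enough to show that each of the finitely many remaining fundamental groups has some positive gap. Theorem \ref{finite} gives a state $\rho \in \Pos(G)$ outside the polytope $\Mix(G)$. Both lie in $V$, so that they are strictly separated by $X \mapsto \tr(XR)$ for some $R \in V$. By Proposition \ref{span} a small positive multiple of $R$ comes from a test. \eop

\subsection*{Groups with many factors}

On a product of groups most pure states in $\Pos(G)$ may be entangled, so that the scores of tests on different factors need not be independent. However a test on one factor leaves the other factors in a pure state of the same kind. Stability under conditioning was used in a similar way for separable states by Piani \cite{P} and in hypothesis testing by Brand\~ao, Harrow, Lee and Peres \cite{BHLP}.

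\begin{prp} \label{amplify}
Let $S = S_1 \times \cdots \times S_m$ where each $S_i$ is a finite abelian group with gap $\varepsilon$. Then
\[ \delta(S) \geq 1 - 2 e^{-m\varepsilon^2/8} \, . \]
\end{prp}
{\em Proof:} For each $i$ choose a test on $S_i$ and a state $\rho_i \in \Pos(S_i)$ realising the gap, and let $e_i$ be the expected score in $\rho_i$. We carry out the $m$ tests one after the other and denote the scores by $Y_1, \ldots, Y_m$. Let $E$ be the event
\[ Y_1 + \cdots + Y_m \geq e_1 + \cdots + e_m - m\varepsilon/2 \, . \]
Its probability in a state $\sigma$ is $\tr(\sigma T)$ for an operator $0 \leq T \leq 1$ which does not depend on $\sigma$.

The state $\rho = \rho_1 \otimes \cdots \otimes \rho_m$ belongs to $\Pos(S)$. In this state the scores are independent with means $e_i$. Hoeffding's inequality \cite{H} gives
\[ \tr(\rho T) \geq 1 - e^{-m\varepsilon^2/8} \, . \]

Now let $\sigma$ be a pure state in $\Pos(S)$ and write $S = S_1 \times S'$. Suppose that the first factor is measured in the basis $\Bas_H$ and that the outcome is the normalisation of $W_u 1_H$. Up to a positive constant the resulting state on $S'$ is the descent of $W_u^* \sigma W_u$ to the section $(H \times S')/(H \times 0)$. By Proposition \ref{updown} it is a pure state in $\Pos(S')$. The same applies to a measurement of any other factor.

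Hence, given the first $i-1$ subgroups and outcomes, the state on $S_i \times \cdots \times S_m$ is pure with non-negative distribution. Its reduced state on $S_i$ is the average of the states obtained by measuring the later factors in the position basis, and therefore lies in $\Mix(S_i)$. It follows that the conditional expectation of $Y_i$ is at most $e_i - \varepsilon$. The martingale version of Hoeffding's inequality now gives
\[ \tr(\sigma T) \leq e^{-m\varepsilon^2/8} \, . \]
By linearity this holds for all $\sigma \in \Mix(S)$. Finally $\frac{1}{2}\|\rho - \sigma\|_1 \geq \tr((\rho - \sigma)T)$. \eop

\begin{thm} \label{distance}
There is an absolute constant $c>0$ with the following property. If $G$ is a product of $n \geq 1$ non-trivial cyclic groups of prime power order, then
\[ \delta(G) \geq 1 - e^{-c(n-1)} \, . \]
If in addition $|G|$ is squarefree, then $\delta(G) \leq 1 - 3^{-n}$.
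\end{thm}
{\em Proof:} The lower bound is trivial for $n=1$. Let $n \geq 2$. Then $G$ contains a product of $m = \lfloor n/2 \rfloor$ fundamental groups. Subgroups of $G$ are sections, so that Propositions \ref{section}, \ref{uniform} and \ref{amplify} give
\[ \delta(G) \geq \max \big( \, \varepsilon_0/2, \; 1 - 2 e^{-m\varepsilon_0^2/8} \, \big) \, . \]
For sufficiently small $c$ this implies the lower bound for all $n$.

Suppose $|G|$ is squarefree, so that $G$ is a product of groups $\Z/p\Z$ for $n$ different primes $p$. An element $(g,\xi) \in D$ is isotropic if and only if for each $p$ one of the components $g_p$, $\xi_p$ is trivial. Hence the characteristic function of the set of isotropic elements is
\[ \prod_p \big( \, 1_{\{ g_p = 0 \}} + 1_{\{ \xi_p = 1 \}} - 1_{\{ g_p = 0, \, \xi_p = 1 \}} \, \big)
 = \sum_{j=1}^{3^n} \pm 1_{I_j} \]
where each $I_j$ is a subgroup of some $H_j \times H_j^\perp$. Let $\rho \in \Pos(G)$ and let $\sigma_j$ be the average of $W_u \rho W_u^*$ over $u \in I_j^\perp$. By (\ref{weyl}) we have $c_{\sigma_j} = 1_{I_j} c_\rho$. Hence the state $\sigma_j$ is diagonal in $\Bas_{H_j}$ and lies in $\Mix(G)$. Proposition \ref{real} gives
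\[ \rho = \sum_j \pm \sigma_j \leq 3^n \sigma \]
where $\sigma \in \Mix(G)$ is the mean of the $\sigma_j$. Thus $\sigma = 3^{-n} \rho + (1 - 3^{-n}) \tau$ for some state $\tau$, and $\frac{1}{2} \| \rho - \sigma \|_1 \leq 1 - 3^{-n}$. \eop

\medskip

Combining this with Proposition \ref{section} and Theorem \ref{main} we obtain

\begin{cor}
Let $G$ be a second countable locally compact abelian group with a compact open subgroup. Then either $\Pos(G) = \Mix(G)$ or $\delta(G) \geq 1 - e^{-c}$. If the sections of $G$ have arbitrarily many cyclic factors of prime power order, then $\delta(G) = 1$.
\end{cor}

\end{document}
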